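\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newenvironment{proof}{\noindent{\bf Proof.}\ }{\hfill$\Box$\bigskip}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}

\title{Fast musical chairs with $(2+\eps)n$ chairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Musical Chairs game, $n$ players follow fixed cyclic words over $m$ chairs, and an adversarial scheduler may advance any player who shares a chair with another. Afek, Babichenko, Feige, Gafni, Linial and Sudakov proved that the players can force termination exactly when $m\ge 2n-1$. Their words for $2n-1$ chairs have doubly exponential length. For termination in polynomial time they needed more than $6.8n$ chairs, and order $n^2$ chairs if the words are to be explicit.

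We show that, asymptotically, neither speed nor explicitness costs any chairs. For every fixed $\eps>0$ there are $N$ words over $(2+\eps)n$ chairs, any $n$ of which win within $O(n\log N)$ moves. With the same number of chairs we give an explicit strategy that wins in polynomially many moves. The constant $2$ is best possible in both results.
\end{abstract}

\section{Introduction}

A team whose members can hardly communicate may still be able to divide a set of resources among them. Must it then choose between using few resources and finishing quickly? We study this question in the following game, due to Afek, Babichenko, Feige, Gafni, Linial and Sudakov \cite{MC,OC}.

The game $MC(n,m)$ has $n$ {\em players}, $m$ {\em chairs} and an adversary called the {\em scheduler}. Each player owns a cyclic word over the alphabet $[m]$. The word must be {\em full}, meaning that every chair occurs in it. The scheduler places each player at a position of its word, and the player sits on the chair written there. A player is {\em in conflict} if it shares its chair. In each round the scheduler picks some of the players in conflict, at least one, and each of them {\em moves} to the next position of its word. The game ends when no conflict is left, and the words {\em win} if this happens whatever the scheduler does. An $MC(n,m)$ {\em winning system} is a set of $N\ge n$ full words, any $n$ of which win.

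It is proved in \cite{MC} that winning words exist if and only if $m\ge 2n-1$. The words given there for $m=2n-1$ have doubly exponential length. Fast termination is obtained in \cite{MC} only with many more chairs. Uniformly random words win in $O(n\log N)$ steps when $m/n$ is a constant larger than $4+2\sqrt2\approx 6.83$, and we know of no earlier polynomial bound below that ratio. Our first theorem achieves the same running time at every ratio larger than $2$.

\begin{thm}\label{thm:random}
For every $0<\eps\le 1$ there is a constant $C$ with the following property. For all sufficiently large $n$ and every $N\ge n$ there is an $MC(n,\lceil(2+\eps)n\rceil)$ winning system with $N$ words of length at most $Cn\log N$, on which every game ends within $Cn\log N$ moves.
\end{thm}

The constant $2$ cannot be lowered, even if unlimited time is allowed. The number of moves is within a factor $O(\log n)$ of the best possible. Indeed, if $N\ge 2n$ then there are $\lfloor n/2\rfloor$ disjoint pairs of words such that the two words in a pair agree on their first $\lfloor\log_m(N/2)\rfloor$ letters, and the scheduler can walk each pair along its common prefix. In any case he can force $n$ moves by starting all players on one chair.

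The proof of Theorem~\ref{thm:random} is probabilistic. The explicit fast strategy of \cite{MC} uses order $n^2$ chairs, and that paper leaves open the explicit construction of short winning words over $O(n)$ chairs. We give such a construction, again with the optimal constant.

\begin{thm}\label{thm:explicit}
For every $0<\eps\le 1$ and every integer $\kappa\ge1$ there are a constant $C$ and a deterministic algorithm with the following property. Given a sufficiently large $n$, the algorithm outputs in time $n^C$ an $MC(n,\lceil(2+\eps)n\rceil)$ winning system with $\kappa n$ words, on which every game ends within $n^C$ moves.
\end{thm}

In both theorems $C$ grows extremely fast as $\eps\to0$. We do not settle whether polynomial time is possible with exactly $2n-1$ chairs.

We end the introduction with some remarks on the context and the method.

The game is a close relative of the renaming problem of distributed computing. Processors that communicate through shared read/write memory can rename into $2n-1$ names in polynomially many steps \cite{BG,AM}. A player in $MC(n,m)$ has far less to work with. It learns only that it has to move, it uses no randomness, and it starts in an arbitrary state. Our theorems show that polynomial time survives these restrictions at the price of $\eps n$ additional chairs.

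The factor $2$ comes from a charging argument. In a long game we look at a shrinking sequence of time intervals around a random round. The words are designed so that almost every chair is either occupied in that round, or is responsible for the fact that some player moves in one interval of the sequence and not in the next. A player can be charged only once in each of these two ways.

Several ingredients have earlier sources. Stopping a player by a chair that is frequent in its word and rare in the other words is the basis of the recursion in \cite{MC}. The analysis of random permutations in \cite{MC} counts chairs that are visited only once, and takes a union bound over the positions of the players at a sparse set of times. We use both devices. Words with widely separated periods are also a known way to prevent long common subsequences \cite{BM}. The expander constructions that we need are credited in Section~\ref{sec:explicit}.

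\section{Runs and windows}

As observed in \cite{MC}, it suffices to consider a scheduler who moves at most two players at a time. An arbitrary round can be replayed chair by chair. The players who are to leave a chair do so one by one, except that the last two leave together if all the original occupants are to leave.

Accordingly, a {\em run} is a sequence of rounds in each of which one or two players move, each of them being in conflict at the beginning of the round. If there is no run of $T$ rounds, then every game has fewer than $2T$ moves.

A {\em window} $I$ is an interval of rounds, and $|I|$ is the number of its rounds. A player is {\em active} in $I$ if it moves during $I$, and $A(I)$ denotes the set of active players. An {\em arrival} at a chair $c$ is a move to a position that carries $c$. A chair is {\em occupied at round $t$} if some player sits on it when round $t$ begins.

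The next lemma deals with a player who needs a chair much more often than the others visit it. Most of the time, either the chair is occupied or the player stands still.

\begin{lemma}\label{lem:wait}
Let a window $I$ be partitioned into subwindows. Suppose that among any $p$ consecutive moves of player $P$ in $I$ there is a move out of chair $c$, and that the other players make $a$ arrivals at $c$ during $I$. Then there are at most $(a+1)(p+1)$ subwindows $J$ such that $P\in A(J)$ and $c$ is unoccupied at some round of $J$.
\end{lemma}

\begin{proof}
Consider the rounds of $I$ at whose beginning no player other than $P$ is on $c$. They include all rounds at which $c$ is unoccupied. They form at most $a+1$ maximal intervals, since such an interval ends either with $I$ or with an arrival of another player at $c$. During such an interval $P$ cannot move out of $c$, so it makes at most $p-1$ moves. Hence $P$ is active in at most $p-1$ of the subwindows contained in the interval. At most two further subwindows meet the interval.
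\end{proof}

\section{An oblivious MC algorithm with $(2+\eps)n$ chairs}\label{sec:frame}

This section contains the part that is common to the two theorems. We describe the form of the words, and show that no long run can satisfy three conditions. In Sections~\ref{sec:random} and~\ref{sec:explicit} the words are completed so that every long run would satisfy them.

\subsection{Preliminaries}\label{sec:words}

Put $m=\lceil(2+\eps)n\rceil$, $S=\lceil 40/\eps\rceil$ and $\delta=1/S$. A {\em constant} may depend on $\eps$ and $\kappa$ only. We assume throughout that $n$ is large, and $\log$ is to base $2$.

Divide the chairs into $S$ ordered {\em zones} of $h$ chairs each, and a nonempty set of $O(1)$ {\em spare} chairs. Here $h$ is the largest multiple of a suitable constant for which $Sh<m$. This takes care of all divisibility requirements on $h$ below. Note that $\delta n\le h\le n$.

Number the positions of a word $1,2,\ldots$. For $p=2,4,8,\ldots$, {\em track $p$} is the set of positions congruent to $p/2$ modulo $p$. Different tracks are disjoint. A player who makes $x$ moves arrives at between $x/p-1$ and $x/p+1$ positions of track $p$. This remains true in a cyclic word whose length is divisible by $p$.

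Each zone writes its chairs on tracks of its own, and track $2$ is given to no zone. We describe a single zone $H$. All the parameters introduced from here on, except for $T$, depend on the zone.

\begin{itemize}
\item $H$ is divided into $L$ {\em rows} of $k=h/L$ chairs. Row $r$ owns a set $\cP_r$ of $g_r$ tracks.
\item Every word is cut into {\em blocks} of $\Lambda$ consecutive positions. For each row $r$, a block has a {\em home}, which is a chair of row $r$, and a {\em period} $p\in\cP_r$. The home is written in all positions of track $p$ inside the block.
\item The zone owns one more track $q$, the {\em sweep track}. All its positions carry chairs of $H$.
\end{itemize}
The positions that receive no letter from any zone run cyclically through the spare chairs. It remains to choose the homes, the periods and the letters on the sweep tracks. The homes will take effect when many players are active, and the sweep track when few are.

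For the analysis, the zone has window lengths $W_0>W_1>\dots>W_L$, each equal to $n$ times a power of $2$, and two thresholds $0<\theta^-\le\theta^+$. The values $W_L$ and $\theta^+$ of a zone are the values $W_0$ and $\theta^-$ of the next zone. In the last zone $W_L=n$ and $\theta^+=1$. For $1\le r\le L$ put $K_r=12LW_r/(\delta^2n)$ and $p_r=\max\cP_r$. We require that
\begin{equation}\label{eq:tracks}
p'\ge K_rp\ \text{ for all } p<p' \text{ in } \cP_r,\qquad q\ge K_rp_r,\qquad W_{r-1}\ge K_rp_rn,
\end{equation}
and that
\begin{equation}\label{eq:blocks}
\theta^-\le\frac{\delta^2}{6L},\qquad \Lambda\ge\frac{W_0}{\theta^-n}.
\end{equation}
Since $k\ge\delta n/L$, it follows that
\begin{equation}\label{eq:use}
12W_r/K_r\le\delta k,\qquad 6L\theta^-n\le\delta h.
\end{equation}

The order of the choices matters. We treat the zones from the last to the first, so $W_L$ and $\theta^+$ are known when we come to a zone. First we choose $L$. Next, for $r=L,\ldots,1$ in turn, we choose $g_r$, $\cP_r$ and $W_{r-1}$. Then we choose $q$, enlarge $W_0$ if we wish, and choose $\theta^-$ and $\Lambda$. Thus each of $L$, $g_r$, $q$, $W_0$ and $1/\theta^-$ may be taken as large as we like when its turn comes.

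Finally, $T$ is a multiple of all the window lengths, with $T\ge\Lambda n$ in every zone. We also allow the words to be infinite and to consist of a single block. In that case the requirements involving $\Lambda$ are dropped.

\subsection{The charging argument}

Fix a run of $T$ rounds and a zone $H$. For $0\le r\le L$, cut the run into consecutive windows of length $W_r$, called {\em $r$-windows}. For a window $J$, let $\cA(J)$ be the set of blocks in which the players of $A(J)$ are located when $J$ begins.

A chair of row $r$ is {\em ambiguous} in $J$ if it is the home of two blocks of $\cA(J)$ that have the same period in row $r$. A $0$-window $I$ is {\em exposed} if $|A(I)|\le\theta^-n$ and there is a set $B\subseteq H$ of at least $\delta h$ chairs, all unoccupied when $I$ begins, such that every arrival at $B$ during $I$ is on the sweep track. The three conditions are as follows.

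\begin{description}
\item[(C1)] For at most a $\delta$-fraction of the $L$-windows $J$, we have $|A(J)|\ge\theta^+n$ and yet the homes of the blocks in $\cA(J)$ miss more than $\delta h$ chairs of $H$.
\item[(C2)] For each $1\le r\le L$, at most a $\delta$-fraction of the $r$-windows have more than $\delta k$ ambiguous chairs in row $r$.
\item[(C3)] At most a $\delta$-fraction of the $0$-windows are exposed.
\end{description}

\begin{proposition}\label{prop:charge}
No run of $T$ rounds satisfies (C1), (C2) and (C3) in all zones.
\end{proposition}

\begin{proof}
Suppose that there is such a run, and pick one of its rounds $t$ uniformly at random. In each zone, let $I_r$ be the $r$-window that contains $t$. The window $I_L$ of a zone is the window $I_0$ of the next zone. So all these windows form one decreasing chain, and their sets of active players form a decreasing chain as well.

Call a chair $c$ of row $r$ {\em paid} if at least one of the following holds:
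\begin{itemize}
\item $c$ is occupied at round $t$;
\item at round $t$, some player of $A(I_{r-1})\setminus A(I_r)$ is in a block with home $c$.
\end{itemize}
At most $n$ chairs are paid in the first way. A player drops out of the chain of active sets at most once, and it has only one home in the corresponding row. Hence at most $2n$ chairs are paid in all.

Call a zone {\em busy} if $|A(I_L)|\ge\theta^+n$, and {\em quiet} if $|A(I_0)|\le\theta^-n$. If a zone is not busy, then all later zones are quiet. Thus at most one zone is neither busy nor quiet. Fix a zone $H$, and let $U$ be the number of its unpaid chairs. We claim that
\begin{equation}\label{eq:claim}
\mathbb{E}[U\cdot{\bf 1}_{\rm quiet}]\le3\delta h,\qquad \mathbb{E}[U\cdot{\bf 1}_{\rm busy}]\le6\delta h.
\end{equation}
Given this, the expected number of unpaid chairs in all the zones is at most $h+9\delta hS=10h$. Therefore
\[
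2n\ge(S-10)h=(1-10\delta)(m-O(1))\ge(2+\eps/4)n-O(1),
\]
a contradiction. It remains to prove (\ref{eq:claim}).

{\bf Quiet zones.} Suppose that $H$ is quiet and that more than $2\delta h$ of its chairs are unoccupied at round $t$. During $I_0$ the active players visit at most $2\theta^-n+2W_0/\Lambda\le4\theta^-n$ blocks. From the unoccupied chairs delete the homes of these blocks, and the chairs on which the active players begin $I_0$. At most $5L\theta^-n\le\delta h$ chairs are deleted. The remaining chairs show that $I_0$ is exposed. By (C3) this has probability at most $\delta$, and the first bound in (\ref{eq:claim}) follows.

{\bf Busy zones.} Call a chair {\em spoiled} if it is a home of a block visited during $I_0$ by a player who changes blocks during $I_0$. The whole run has at most $2T/\Lambda+n\le3T/\Lambda$ changes of block, so $I_0$ has at most $3W_0/\Lambda\le3\theta^-n$ of them in expectation. A player with $x\ge1$ changes visits at most $2x$ blocks. Hence the expected number of spoiled chairs is at most $6L\theta^-n\le\delta h$.

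For an unspoiled chair $c$ of row $r$, let $R_c$ be the set of players in $A(I_{r-1})$ that spend all of $I_0$ in one block with home $c$. Every arrival at $c$ during $I_{r-1}$ is either on the sweep track or is made by a member of $R_c$ on the track of its period. If $c$ is unpaid, then $R_c\subseteq A(I_r)$ and $c$ is unoccupied at round $t$. We divide the unspoiled unpaid chairs into three cases.

{\em Case 1: $R_c$ is empty.} Then $c$ is not a home of any block in $\cA(I_L)$. By (C1), these chairs contribute at most $2\delta h$ to $\mathbb{E}[U\cdot{\bf 1}_{\rm busy}]$.

{\em Case 2: two members of $R_c$ have the same period in row $r$.} Then $c$ is ambiguous in $I_r$. By (C2), these chairs contribute at most $2\delta k$ per row, and $2\delta h$ in all.

{\em Case 3: $R_c$ is nonempty and its members have distinct periods in row $r$.} Fix $r$ and condition on the window $I=I_{r-1}$. This determines the spoiled chairs and the sets $R_c$ of row $r$. Let $P$ be the member of $R_c$ with the smallest period $p$. Let $x_c$ be the total number of moves of members of $R_c$ in $I$, and let $\sigma_c$ be the number of arrivals at $c$ on the sweep track in $I$. By (\ref{eq:tracks}), the number $a$ of arrivals at $c$ by players other than $P$ satisfies
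\[
a+1\le\frac{x_c}{K_rp}+|R_c|+\sigma_c.
\]
If $c$ is unpaid, then $I_r$ is one of the at most $2p(a+1)$ subwindows counted in Lemma~\ref{lem:wait}. The sets $R_c$ of a row are disjoint, so $\sum x_c\le2|I|$ and $\sum|R_c|\le n$. Also $\sum\sigma_c\le2|I|/q+n$. The sum of $2p(a+1)$ over the relevant chairs of row $r$ is therefore at most
\[
\frac{4|I|}{K_r}+2p_r\Big(2n+\frac{2|I|}{q}\Big)\le\frac{12|I|}{K_r},
\]
again by (\ref{eq:tracks}). Each subwindow equals $I_r$ with probability $W_r/|I|$. So these chairs contribute at most $12W_r/K_r\le\delta k$ per row, and $\delta h$ in all.

The spoiled chairs and the three cases add up to $6\delta h$.
\end{proof}

\section{Short games via the probabilistic method}\label{sec:random}

Here we prove Theorem~\ref{thm:random}. The quantities $L$, $g_r$, $W_r/n$, $\theta^{\pm}$, $\Lambda$ and all the tracks will be constants. Let $T=C'n\lceil\log N\rceil$, where the constant $C'$ is chosen last. It is large, and it is divisible by all the tracks and by all the numbers $3S\Lambda W_r/n$.

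Take $N$ cyclic words of length $2T$ of the form described in Section~\ref{sec:words}. Choose all homes, periods and sweep letters uniformly and independently. Every word contains the spare chairs. It misses a given chair of a zone with probability at most $(1-1/h)^{2T/q}\le N^{-3}$. So all words are full with probability $1-o(1)$.

By Proposition~\ref{prop:charge}, it suffices to show for each zone that, with probability $1-o(1)$, every run of $T$ rounds on any $n$ of the words satisfies (C1)--(C3). Note that in such a run a player traverses at most half of its word, so it never returns to a block that it has left.

\subsection{A union bound}

Fix a zone. By {\em items} we mean either the blocks, with their homes and periods, or the positions of the sweep track, with their letters. Choose $n$ words and an arc of consecutive items in each, with at most $Djn$ items in total. In each arc choose $j$ disjoint, possibly empty, intervals, ordered along the arc. The $i$-th intervals of the $n$ arcs together form the $i$-th {\em sample}. We call the resulting sequence of $j$ samples a {\em $D$-series}.

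\begin{lemma}\label{lem:series}
Let $D\ge2$ and $j\ge\log(2NT)$ be integers. Suppose that each possible sample is {\em bad} with probability at most $(6D)^{-2n}$, and that this event depends only on the items of the sample. Then with probability at least $1-2^{-n}$ there is no $D$-series of $j$ bad samples.
\end{lemma}

\begin{proof}
The words and the starting points of the arcs can be chosen in at most $(2NT)^n\le2^{jn}$ ways. The intervals are determined by their lengths and by the gaps before them. These are $2jn$ nonnegative integers with sum at most $Djn$, so there are at most $\binom{(D+2)jn}{2jn}\le(3D)^{2jn}$ choices. The samples of a series are disjoint, and hence all are bad with probability at most $(6D)^{-2jn}$. The product of the three bounds is $2^{-jn}$.
\end{proof}

In each application $j$ is a fixed positive multiple of $C'\lceil\log N\rceil$. The hypothesis $j\ge\log(2NT)$ then holds once $C'$ is large.

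\subsection{Homes and periods}

The scheduler may collect players in blocks that suit him. However, an active player uses up its block, so he would have to keep finding new ones.

\begin{lemma}\label{lem:fresh}
Fix $r$ and an integer $u\ge1$, and let $D=12W_r/(\delta n)$. Suppose that a notion of bad samples of blocks satisfies the hypothesis of Lemma~\ref{lem:series}. Call an $r$-window $J$ {\em bad} if, after the deletion of any fewer than $u$ blocks, $\cA(J)$ still contains a bad sample of at most $2u$ blocks. Then with probability $1-o(1)$, in every run of $T$ rounds at most a $\delta$-fraction of the $r$-windows are bad.
\end{lemma}

\begin{proof}
Put $j=\delta T/(3\Lambda W_r)$, and assume that there is no $D$-series of $j$ bad samples. Scan the bad windows of a run in chronological order. If $\cA(J)$ contains fewer than $u$ marked blocks, mark a bad sample of at most $2u$ of its unmarked blocks. Otherwise skip $J$.

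The run visits at most $2T/\Lambda+2n\le4T/\Lambda=Djn$ blocks. So any $j$ of the marked samples would form a $D$-series, and fewer than $j$ samples get marked. A block belongs to $\cA(J)$ for at most $\Lambda$ of the $r$-windows $J$, because each of them contains a move out of a different position of the block. Hence at most $2uj\Lambda/u=2j\Lambda$ windows are skipped. The number of bad windows is at most $3j\Lambda=\delta T/W_r$.
\end{proof}

To obtain (C1), take $r=L$ and $u=\lfloor\theta^+n/2\rfloor$. Call a sample bad if it consists of $u$ blocks whose homes miss more than $\delta h$ chairs of $H$. Every window counted in (C1) is then bad. The homes of $u$ given blocks avoid a given set $Y\subseteq H$ with probability at most $e^{-u|Y|/k}$. So a sample is bad with probability at most $2^he^{-u\delta L}$. Since $W_L$ and $\theta^+$ are fixed before $L$, a large constant $L$ makes this at most $(6D)^{-2n}$.

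To obtain (C2) in row $r$, take $u=\lfloor\delta k/2\rfloor\ge\delta^2n/(3L)$. Call a sample bad if it consists of $2u$ blocks that can be paired so that paired blocks have the same home and the same period in row $r$. A window counted in (C2) has more than $2u$ disjoint pairs of this kind, so it is bad. A sample is bad with probability at most $(2u)^u(kg_r)^{-u}\le g_r^{-u}$. Since $L$ and $W_r$ are fixed before $g_r$, a large constant $g_r$ makes this at most $(6D)^{-2n}$.

\subsection{The sweep track}

It remains to obtain (C3). Let $\eta\le\delta^2/12$ be a constant negative power of $2$, and take $q\ge1/\eta$. Cut each $0$-window into $Z=W_0/(\eta qn)$ parts of $\eta qn$ rounds. By enlarging $W_0$ we can make $Z$ an arbitrarily large integer. We take $\theta^-\le\delta\eta/16$.

Let $I$ be exposed, and let $B$ be the corresponding set of chairs. At most $\theta^-n$ players are active in $I$, so each part of $I$ has between $\eta n/2$ and $3\eta n$ arrivals on the sweep track. Suppose that $c\in B$ receives exactly one arrival during a part. If $c$ is empty when the part begins, then the arriving player cannot leave it during the part. So $c$ is occupied by a player of $A(I)$ at the beginning or at the end of the part. There are at most $2\theta^-n$ such chairs.

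Accordingly, call a sample of sweep positions bad if it lies in at most $\theta^-n$ words, and there are a set $B\subseteq H$ with $|B|\ge\delta h$ and a way to cut each interval of the sample into $Z$ consecutive, possibly empty, pieces, such that for every $z$:
\begin{itemize}
\item the $z$-th pieces have between $\eta n/2$ and $3\eta n$ positions in total, and
\item at most $2\theta^-n$ chairs of $B$ occur exactly once in these positions.
\end{itemize}
We have just seen that the sweep positions reached during an exposed window form a bad sample.

To bound the probability that a sample is bad, fix $B$, the cuts and $z$. Reveal the $y$ letters of the $z$-th pieces one at a time, and follow the number of chairs of $B$ seen exactly once. Since $3\eta n\le\delta h/4$, each letter raises this number by one with probability at least $3\delta/4$, and lowers it by one with probability at most $\delta/4$. By the Azuma--Hoeffding inequality, its final value is at most $\delta y/4$ with probability at most $e^{-\delta^2y/32}\le e^{-2\gamma n}$, where $\gamma=\delta^2\eta/128$. Note that $2\theta^-n\le\delta y/4$, and that different values of $z$ are independent.

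If the sample lies in $f\le\theta^-n$ words, then the lengths of the $z$-th pieces can be chosen in at most $\binom{\lfloor3\eta n\rfloor+f}{f}$ ways. This is at most $e^{\gamma n}$ when $\theta^-$ is a small enough constant. Thus a sample is bad with probability at most $2^he^{-\gamma Zn}$, which is at most $(6Z)^{-2n}$ when $Z$ is large.

Put $j=\delta T/W_0$. A run of $T$ rounds reaches at most $2T/q+n\le3T/q\le Zjn$ sweep positions. Hence $j$ exposed windows would give a $Z$-series of $j$ bad samples. By Lemma~\ref{lem:series}, (C3) holds for all runs with probability $1-o(1)$. This proves Theorem~\ref{thm:random}.

\section{Explicit construction with $(2+\eps)n$ chairs}\label{sec:explicit}

We now prove Theorem~\ref{thm:explicit}, so $N=\kappa n$. Three published results are used.

\begin{description}
\item[(E1)] (Alon \cite{Alon}.) For every large $v$ one can construct, in time polynomial in $v$, a $16$-regular graph on $v$ vertices whose nontrivial eigenvalues have absolute value at most $8$.
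\item[(E2)] (The expander Chernoff bound; Healy \cite{Healy}.) Let $w_1,\ldots,w_Q$ be a uniformly random walk in such a graph, and let $Y_1,\ldots,Y_Q$ be sets of vertices. The number of $i$ with $w_i\in Y_i$ differs from its mean by at least $xQ$ with probability at most $2e^{-x^2Q/8}$.
\item[(E3)] (Lossless expanders; Capalbo, Reingold, Vadhan and Wigderson \cite{CRVW}.) There is an absolute constant $a\ge1$ with the following property. Let $M$ be a power of $2$, let $s\ge1$ be an integer and let $0<\rho<1/2$. Then there is a bipartite graph with $2^sM$ left vertices, $M$ right vertices and left degree $D$, where $1\le\log D\le a\log^3(s/\rho)$, in which every left set $X$ with $D|X|\le\rho M/a$ has at least $(1-\rho)D|X|$ neighbors. A specified neighbor of a given left vertex can be computed in time polynomial in $s+\log M$ and $1/\rho$.
\end{description}

\subsection{Sets and sequences that cover like random ones}

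Put $F(y)=1-e^{-y}$. A list of $yh$ random chairs of a zone contains about $F(y)h$ distinct ones. We need this behavior at both ends of the range: short lists should have few repetitions, and long lists should cover almost everything. The next lemma obtains it by placing copies of a graph of constant size on an expander. This method is used for unique-neighbor and lossless expanders in \cite{AC,Gol,CRT}.

\begin{lemma}\label{lem:cover}
For every $\xi>0$ and all positive integers $\kappa',d_0$ there are integers $d\ge d_0$, $G$ and $h_1$ with the following property. Let $h$ be a large multiple of $h_1$, and let $h\le M\le\kappa'h$. Then one can construct in polynomial time a partition of $[h]$ into $d$ equal rows, and sets $\Gamma(x)$, $x\in[M]$, each with one element from every row. Every element of $[h]$ lies in at most $G$ of these sets, and for every $X\subseteq[M]$ the union $\Gamma(X)=\bigcup_{x\in X}\Gamma(x)$ satisfies
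\[
|\Gamma(X)|\ge\big(F(d|X|/h)-\xi\big)h.
\]
\end{lemma}

\begin{proof}
Let $\zeta\le\xi/3$ be the reciprocal of an integer, and let $Q$ be a large integer. Put $d=Q^2$, $h_0=Q\cdot16^Q$, $h_1=Qh_0$ and $G=2\kappa'Qh_0$.

We first find a small system. Divide $[h_0]$ into $Q$ equal rows. For each $x\in[G]$ let $\Gamma_0(x)$ consist of an independent random element of each row. For a set $X$ of size at most $h_0/(\zeta Q)$, the mean of $|\Gamma_0(X)|$ is at least $F(Q|X|/h_0)h_0$. By the bounded differences inequality, $|\Gamma_0(X)|$ falls short of its mean by more than $\zeta h_0/2$ with probability at most $e^{-\zeta^3h_0/2}$. There are at most $(2e\kappa'Q^2)^{h_0/(\zeta Q)}$ such sets $X$, so for large $Q$ some choice of $\Gamma_0$ avoids all these events. Since $F(1/\zeta)\ge1-\zeta/2$, larger sets are handled by passing to a subset. Thus
\begin{equation}\label{eq:gadget}
|\Gamma_0(X)|\ge\big(F(Q|X|/h_0)-\zeta\big)h_0\qquad\text{for all }X\subseteq[G].
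\end{equation}
Such a $\Gamma_0$ is found by exhaustive search in constant time.

Take the graph of (E1) on $v=h/h_1$ vertices. It has $V=16^{Q-1}v\le M$ walks with $Q$ vertices. Assign a walk to each $x\in[M]$, using no walk more than $2M/V$ times. For $i\le Q$ and a vertex $w$, the {\em class} $(i,w)$ consists of those $x$ whose walk has $w$ as its $i$-th vertex. A class has at most $2M/v\le G$ members. Give each of the $Qv$ classes its own $h_0$ elements of $[h]$, and give its members distinct indices in a copy of $\Gamma_0$ on these elements. Let $\Gamma(x)$ be the union of the $Q$ sets that $x$ receives. Row $(i,j)$ is the union over $w$ of the $j$-th rows of the classes $(i,w)$.

Fix $X$, and put $y=d|X|/h=Q|X|/(vh_0)$. We may assume that $y\ge\zeta$, so that $|X|\ge\zeta M/(\kappa'Q^2)$. Call a class {\em light} if it has fewer than $(1-\zeta)|X|/v$ members in $X$. Let $\beta$ be the fraction of light classes, and suppose that $\beta>\zeta$. A random walk passes through $\beta Q$ light classes on average, whereas the average over the walks of members of $X$ is at most $(1-\zeta)\beta Q$. By Markov's inequality, at least $\zeta|X|/2$ members of $X$ lie in at most $(1-\zeta/2)\beta Q$ light classes. By (E2), at most $4Me^{-\zeta^4Q/32}$ elements of $[M]$ do so. For large $Q$ this is a contradiction.

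Hence $\beta\le\zeta$. By (\ref{eq:gadget}) and the concavity of $F$, each class that is not light contributes at least $(F((1-\zeta)y)-\zeta)h_0\ge(F(y)-2\zeta)h_0$ elements to $\Gamma(X)$. So $|\Gamma(X)|\ge(F(y)-3\zeta)h$.
\end{proof}

On the sweep track the players may advance by very different amounts. We therefore need sequences whose prefixes are almost disjoint, however the total length is divided among them.

\begin{lemma}\label{lem:prefix}
For every $0<\rho<1/2$ there are $0<c<1$ and $D_*$ with the following property. For $M$ a power of $2$, one can construct in polynomial time $M$ sequences of length $M$ over $[M]$, such that prefixes of any $f$ of them, of total length $t\le cM$, contain at least $(1-2\rho)t-D_*f$ distinct symbols.
\end{lemma}

\begin{proof}
For $\ell\ge1$ let $G_\ell$ be the graph of (E3) with $s_\ell=b\ell^3$ and $\rho_\ell=\rho2^{-\ell}$, and let $D_\ell$ be its left degree. For fixed $\rho$ we have $\log D_{\ell+1}=O((\ell+\log b)^3)$. So we can fix the integer $b$ such that
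\begin{equation}\label{eq:degree}
D_{\ell+1}\le\rho(2^{s_\ell}-1)\qquad\text{for all }\ell\ge1.
\end{equation}
Let $D_*$ be the upper bound on $D_1$ given by (E3), and let $c=\rho/(2a)$.

Write the left vertices of $G_\ell$ as pairs $(i,j)$ with $i\in[M]$ and $0\le j<2^{s_\ell}$. Let $E_1(i,j)$ be the list of neighbors of $(i,j)$ in $G_1$. For $\ell\ge2$, let $E_\ell(i,j)$ be the concatenation of the words $E_{\ell-1}(u,0)$ over the $D_\ell$ neighbors $u$ of $(i,j)$ in $G_\ell$. Its length is $w_\ell=D_1\cdots D_\ell\ge2^\ell$, and we put $w_0=1$.

The $i$-th sequence consists of the first $M$ symbols in the concatenation of the {\em pieces} $E_\ell(i,j)$, where $\ell\ge1$ and $1\le j<2^{s_\ell}$, in lexicographic order of $(\ell,j)$. Only levels $\ell\le\log M+1$ are needed, so every symbol can be computed in time polynomial in $M$.

Given the prefixes, discard the incomplete last piece of each. If this piece has level $1$, it has fewer than $D_*$ symbols. Otherwise, by (\ref{eq:degree}), it is at most a $\rho$-fraction of its prefix. So the remaining pieces have total length $t'\ge(1-\rho)t-D_*f$.

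Going down from the highest level, let $X_\ell$ consist of the pairs $(i,j)$ that index remaining pieces of level $\ell$, together with the pairs $(u,0)$ for $u\in N_{\ell+1}$. Here $N_\ell$ is the set of neighbors of $X_\ell$ in $G_\ell$, and it is empty above the highest level. If the remaining pieces of level $\ell$ have total length $t'_\ell$, then
\[
|X_\ell|w_\ell=t'_\ell+|N_{\ell+1}|w_\ell.
\]
Since $|N_{\ell+1}|w_\ell\le|X_{\ell+1}|w_{\ell+1}$, induction gives $|X_\ell|w_\ell\le t$. Hence $D_\ell|X_\ell|\le cM2^{1-\ell}=\rho_\ell M/a$, and (E3) yields
\[
|N_\ell|w_{\ell-1}\ge(1-\rho_\ell)|X_\ell|w_\ell\ge t'_\ell+|N_{\ell+1}|w_\ell-\rho_\ell t.
\]
Summing over $\ell$ we get $|N_1|\ge t'-\rho t$. Every element of $N_1$ occurs in the prefixes.
\end{proof}

\begin{proposition}\label{prop:intervals}
For all constants $0<\xi<1$ and $C_1\ge1$ there is a constant $\theta>0$ for which one can construct in polynomial time sequences $y_1,\ldots,y_N$ over a zone $H$, each of length at least $C_1h$, with the following property. Take prefixes of at most $\theta n$ of them, of total length at most $C_1h$, and an interval in each prefix. If the intervals have total length $t$, then they contain at least $(F(t/h)-\xi)h$ distinct chairs.
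\end{proposition}

\begin{proof}
Let $M$ be the power of $2$ with $N\le M<2N$, so that $h\le M\le2\kappa Sh$. Take $N$ of the sequences of Lemma~\ref{lem:prefix}, with $\rho=\xi/(8C_1)$. Take $\Gamma$ from Lemma~\ref{lem:cover}, with error $\xi/2$ and $d\ge C_1/c$. Replace every symbol $x$ in the sequences by a list of the $d$ chairs in $\Gamma(x)$.

Suppose that $f\le\theta n$ prefixes are chosen. They contain at most $C_1h/d\le cM$ complete lists. By Lemma~\ref{lem:prefix}, we can delete at most $2\rho C_1h/d+D_*f$ of these lists so that the rest come from distinct symbols. The intervals contain at least $t/d-2f$ complete lists. Hence they contain $\Gamma(X)$ for a set $X$ with
\[
d|X|\ge t-2\rho C_1h-(D_*+2)df\ge t-\xi h/2,
\]
provided that $\theta$ is small. The claim follows from Lemma~\ref{lem:cover}, since $0\le F'\le1$ on $[0,\infty)$.
\end{proof}

\subsection{The words}

We first construct $N$ infinite words of the form described in Section~\ref{sec:words}, each consisting of a single block. Fix a zone $H$.

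{\bf Homes and periods.} Apply Lemma~\ref{lem:cover} with $M=N$, with error $\delta/2$, and with $d$ so large that $e^{-d\theta^+}\le\delta/2$. Put $L=d$, and let $\Gamma(i)$ be the set of homes of the $i$-th word. The homes of any $\theta^+n$ or more words miss at most $\delta h$ chairs, so (C1) holds. Put $g_r=G$, and give distinct periods in row $r$ to words that share a home in row $r$. Then no chair is ever ambiguous, so (C2) holds.

{\bf The sweep track.} Let $C_0$ be an integer with $e^{-C_0}\le\delta/4$, and put
\[
\eta=\frac{\delta}{8C_0},\qquad Z=\frac{C_0}{\eta},\qquad \xi=\frac{\delta}{24C_0Z},\qquad C_1=2C_0.
\]
Take $y_1,\ldots,y_N$ and $\theta$ from Proposition~\ref{prop:intervals}. The scheduler may start a player anywhere. So we arrange the letters of $y_i$ in such a way that every stretch of the sweep track shows essentially a prefix of $y_i$.

Let $t_0=0$, $b_j=1+\lfloor\xi t_{j-1}\rfloor$ and $t_j=t_{j-1}+b_j$. Let $j^*$ be the first index with $t_{j^*}\ge C_0h$. Then $j^*=O(\log n)$ and $t_{j^*}\le C_1h$. Define an infinite word $\omega_i$ as follows. For $1\le j\le j^*$, track $2^j$ of $\omega_i$ runs cyclically through the $b_j$ letters of $y_i$ in places $t_{j-1}+1,\ldots,t_j$. All other positions carry the first letter of $y_i$. The sweep track of the $i$-th word spells $\omega_i$.

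For an integer $\lambda\ge0$ let $\varphi(\lambda)=t_j$, where $j\le j^*$ is the largest index with $2^jb_j\le\lambda$, and $j=0$ if there is none. Then:
\begin{quote}
$(*)$ Any $\lambda$ consecutive positions of $\omega_i$ contain all of the first $\varphi(\lambda)$ letters of $y_i$, and at most $2\xi\varphi(\lambda)+3$ other chairs.
\end{quote}
Indeed, these positions contain a complete cycle of each of the tracks $2,\ldots,2^j$. If $j=j^*$, there are no other chairs. If $j<j^*$, the other chairs lie at positions divisible by $2^j$. The number of these is at most $\lambda/2^j+1<2b_{j+1}+1\le2\xi t_j+3$.

We choose $W_0\ge nq(2^{j^*}b_{j^*}+1)$ and $\theta^-\le\min\{\theta,\delta^2/(17Z)\}$. The next lemma then gives (C3).

\begin{lemma}\label{lem:exposed}
No $0$-window is exposed.
\end{lemma}

\begin{proof}
Suppose that $I$ is exposed, with set $B$, and put $f=|A(I)|\le\theta^-n$. If player $i$ has made $\lambda$ arrivals on the sweep track since the beginning of $I$, its {\em current prefix} consists of the first $\varphi(\lambda)$ letters of $y_i$. By $(*)$, it has arrived at every chair of this prefix. Let $\Phi$ be the total length of the current prefixes. Some player makes at least $W_0/n$ moves in $I$, so $\Phi$ reaches $C_0h=Z\eta h$.

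For $0\le z\le Z$, let $\tau_z$ be the first moment at which $\Phi\ge z\eta h$. In one round at most two prefixes grow, each from some length $t_{j-1}$ to $t_j$. So at time $\tau_z$,
\[
\Phi\le z\eta h+2+\xi C_0h\le(z+1)\eta h\le C_1h.
\]
Thus Proposition~\ref{prop:intervals} applies at all these moments. In particular, the current prefixes at time $\tau_Z$ miss at most $(e^{-C_0}+\xi)h$ chairs.

Every other chair of $B$ lies, for some $z\ge1$, in a current prefix at time $\tau_z$ but in none at time $\tau_{z-1}$. Fix $z$. The intervals added to the prefixes between these two moments have total length $t\le2\eta h$. A chair $c$ as above is of one of three kinds.

{\em Case 1: $c$ occurs more than once in the added intervals.} The number of such chairs is at most $t-(F(t/h)-\xi)h\le(2\eta^2+\xi)h$.

{\em Case 2: by time $\tau_z$, some player has arrived at $c$ whose current prefix at that time does not contain $c$.} All arrivals at $B$ are on the sweep track. So by $(*)$ there are at most $2\xi C_1h+3f$ such chairs.

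{\em Case 3: neither of the above.} Then exactly one player has arrived at $c$ by time $\tau_z$. Since $c$ was empty when $I$ began, this player is still there. There are at most $f$ such chairs.

Altogether,
\[
|B|\le\big(e^{-C_0}+2Z\eta^2+\xi(1+Z+4C_0Z)\big)h+4Zf\le\tfrac34\delta h+4Zf<\delta h,
\]
a contradiction.
\end{proof}

We can now complete the proof of Theorem~\ref{thm:explicit}. In every zone $L$, $g_r$ and $\theta^\pm$ are constants, and $2^{j^*}b_{j^*}=n^{O(1)}$. So only a constant number of tracks and window lengths have to be chosen, and each can be taken polynomial in $n$ and the earlier ones. Let $T$ be the value of $W_0$ in the first zone. Then $T=n^{O(1)}$.

By Proposition~\ref{prop:charge}, there is no run of $T$ rounds on $n$ of our infinite words. This remains true if some of the $n$ players are placed on arbitrary chairs and never move, because the proofs use nothing about the word of a player who is not active.

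It remains to make the words finite and full. Put $T'=(n(m+1)+1)T$. Let the cyclic word $\pi_i$ consist of the first $T'$ letters of the $i$-th infinite word, followed by $1,2,\ldots,m$. These words can be computed in polynomial time. In a run of $T'$ rounds, each player makes at most $m+1$ moves into or out of the appended positions. So some $T$ consecutive rounds contain no such move, and they form a run of the kind just excluded. Hence every game on $n$ of the words $\pi_i$ has fewer than $2T'$ moves. This proves Theorem~\ref{thm:explicit}.

\section{Discussion and Open Problems}

The least ratio $m/n$ that allows termination in polynomial time tends to $2$, as does the least ratio that allows termination at all. By letting $\eps$ tend to zero slowly in Theorem~\ref{thm:random}, we get $n$ words over $2n+o(n)$ chairs that win in $n^{1+o(1)}$ moves.

The main remaining question concerns exactly $2n-1$ chairs. In the proof of Proposition~\ref{prop:charge}, some player never drops out and two players share a chair at round $t$, so in fact at most $2n-2$ chairs are paid. The charging argument is therefore tight, and the loss comes from the unpaid and spare chairs. We do not know whether words of polynomial length can avoid this loss. A good intermediate goal is a bound on the number of moves with a moderate dependence on $\eps$.

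Theorem~\ref{thm:explicit} gives only linearly many words, and a polynomial of large degree. Is there an explicit system with the parameters of Theorem~\ref{thm:random}?

Finally, our words use different chairs with very different frequencies. The questions raised in \cite{MC} about the best ratio for uniformly random words, and about permutations of $2n-1$ chairs, are not addressed by this method.

\begin{thebibliography}{99}

\bibitem{MC} Y. Afek, Y. Babichenko, U. Feige, E. Gafni, N. Linial and B. Sudakov. Musical chairs. {\em SIAM J. Discrete Math.} 28 (2014), 1578--1600. arXiv:1208.0813.

\bibitem{OC} Y. Afek, Y. Babichenko, U. Feige, E. Gafni, N. Linial and B. Sudakov. Oblivious collaboration. {\em DISC} 2011. arXiv:1106.2065.

\bibitem{AM} Y. Afek and M. Merritt. Fast, wait-free $(2k-1)$-renaming. {\em PODC} 1999.

\bibitem{Alon} N. Alon. Explicit expanders of every degree and size. {\em Combinatorica} 41 (2021). arXiv:2003.11673.

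\bibitem{AC} N. Alon and M. Capalbo. Explicit unique-neighbor expanders. {\em FOCS} 2002.

\bibitem{BG} E. Borowsky and E. Gafni. Immediate atomic snapshots and fast renaming. {\em PODC} 1993.

\bibitem{BM} B. Bukh and J. Ma. Longest common subsequences in sets of words. {\em SIAM J. Discrete Math.} 28 (2014).

\bibitem{CRVW} M. Capalbo, O. Reingold, S. Vadhan and A. Wigderson. Randomness conductors and constant-degree lossless expanders. {\em STOC} 2002, 659--668.

\bibitem{CRT} I. Cohen, R. Roth and A. Ta-Shma. HDX condensers. {\em FOCS} 2023.

\bibitem{Gol} L. Golowich. New explicit constant-degree lossless expanders. {\em SODA} 2024. arXiv:2306.07551.

\bibitem{Healy} A. Healy. Randomness-efficient sampling within $NC^1$. {\em Computational Complexity} 17 (2008), 3--37.

\end{thebibliography}

\end{document}
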